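# Nearest neighbor classification in general finite dimensional spaces: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadat, Klein and Marteau showed that, under Lipschitz, margin, minimal mass and tail assumptions, the optimal excess risk in binary classification has order $n^{-(1+\alpha)/(2+\alpha+d)}$, and that a sliced nearest neighbor rule attains it up to a logarithmic factor. We give a short, self-contained proof. The nearest neighbor vote always lies between two quantities determined by the class counts in a fixed ball, and for a ball of mass $k/n$ these quantities have the same mean. One Chernoff bound and one integration then control the risk. The argument also gives the rate with no logarithm and covers the two-sample model. For the original tuning it finds the exact power of the logarithm when $d\ge2$, which corrects the stated power when $(d-2)\alpha>d^2$.

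## 1. Introduction

In binary supervised classification, a label $Y\in\{0,1\}$ has to be guessed from a vector $X\in\mathbb R^d$ with the help of $n$ labeled examples. The nearest neighbor rule takes a majority vote among the $k$ examples closest to $X$. Its analysis is most delicate when the density $\mu$ of $X$ can be arbitrarily small, since the voters may then be far from $X$.

Gadat, Klein and Marteau [GKM] identified the optimal rate in this situation. Their main result consists of a minimax lower bound (their Theorem 4.2) and a nearly matching upper bound for a rule in which $k$ depends on $\mu(X)$ (their Theorem 4.4). All our references to their work concern the November 2014 preprint.

The proofs of such upper bounds known to us fall into three groups.

- *Conditioning on the design.* In [GKM], Hoeffding's inequality controls the labels and Bennett's inequality controls the distance to the $k$th neighbor. The resulting estimate is summed over dyadic levels of the margin and of the density.
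- *Conditioning on the $(k+1)$st neighbor.* Chaudhuri and Dasgupta [CD] compare the vote with the average of the regression function on a random ball, and bound the radius of that ball separately. This is the closest earlier argument, and we borrow from it the use of averages over balls of prescribed mass. Related bounds are obtained in [DGW] by separating approximation and estimation errors.
- *Splitting the space for an adaptive rule.* Zhao and Lai [ZL] obtain optimal rates with a data-driven $k$ under second-order smoothness, by treating four regions separately. Local choices of $k$ are also studied in [CBS].

Our proof involves no conditioning on the sample, no random radius and no dyadic sum. It starts from a deterministic observation, Lemma 2.1. This lemma is a two-class variant of the classical duality between order statistics and binomial counts, akin to the familiar remark that the vote goes to the first class to collect more than $k/2$ neighbors. It leads to one risk bound, Proposition 2.1, from which all the upper bounds follow.

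**Rate for densities bounded from below.** The rate $n^{-(1+\alpha)/(2+d)}$ is immediate. It also holds in the two-sample model, where [GKM] uses Poissonization and loses a logarithm.

**Rate for general densities.** The sliced rule attains $n^{-(1+\alpha)/(2+\alpha+d)}$ when the factor $\log n$ is dropped from its number of neighbors. A bound with no logarithm is announced without proof in [GKM]. When the factor is kept, we recover their bound for every $(\alpha,d)$ for which it is true, and give the correct one for the remaining pairs.

**Lower bounds.** As in [AT] and [GKM], we use Assouad's method. We apply it to piecewise constant functions on separated cubes, in the spirit of examples in [AT] and [ZL], and prove the testing bound directly. No new idea is claimed for this part.

Section 2 gives the setting and the general risk bound. Sections 3 and 4 state its consequences, and the appendices contain the proofs. For the main result alone, it is enough to read Lemma 2.1 with Sections A.4 and A.3 (upper bound), and Sections A.1.1 and A.1.2 (lower bound).

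We fix a norm on $\mathbb R^d$ and denote its closed balls by $B(x,r)$. We write $a\lesssim b$ when $a\le Cb$ for a constant $C$ depending only on $d$, the norm and the constants in the assumptions. We write $a\asymp b$ when $a\lesssim b\lesssim a$.

## 2. Setting and nearest neighbor vote

### 2.1. The classification problem

Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d., and let the law $\mathbb P_X$ of $X$ have a density $\mu$. Set
$$\Omega=\{\mu>0\},\qquad \eta(x)=\mathbb E[Y\mid X=x],\qquad g=|\eta-\tfrac12|.$$
The Bayes classifier is $\Phi^*=\mathbf 1_{\{\eta>1/2\}}$. Disagreeing with it at $x$ increases the conditional error probability by $2g(x)$. The excess risk of a classifier $\Phi_n$, averaged over the sample, is therefore
$$\mathcal E(\Phi_n)=2\,\mathbb E\big[g(X)\mathbf 1_{\{\Phi_n(X)\ne\Phi^*(X)\}}\big].\tag{2.1}$$

### 2.2. The rule and a counting lemma

Let $k=k(x)\in\{1,\dots,n\}$ be a deterministic measurable function. Let $\hat\eta(x)$ be the mean label of the $k$ sample points nearest to $x$, with ties broken arbitrarily. The nearest neighbor rule is $\Phi_{n,k}=\mathbf 1_{\{\hat\eta>1/2\}}$.

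**Lemma 2.1.** *Let $B$ be a ball centered at $x$, possibly of infinite radius. Let $N_y$ be the number of sample points in $B$ with label $y$. Then $k\hat\eta(x)$ lies between $N_1$ and $k-N_0$.*

*Proof.* The $k$ neighbors carry $k\hat\eta(x)$ ones and $k-k\hat\eta(x)$ zeros. If $N_0+N_1\le k$, every sample point in $B$ is a neighbor, so $k\hat\eta(x)\ge N_1$ and $k-k\hat\eta(x)\ge N_0$. Otherwise every neighbor lies in $B$, and both inequalities are reversed. $\square$

### 2.3. Standing assumptions

The assumptions are those of [GKM]. All their constants are positive and are held fixed whenever we take a supremum over laws. The set $\Omega$ may vary with the law.

**Assumption A1** (Smoothness). $|\eta(x)-\eta(x')|\le L\|x-x'\|$ for all $x,x'\in\Omega$.

**Assumption A2** (Margin). $\mathbb P_X(0<g\le t)\le C_0t^\alpha$ for all $t>0$.

**Assumption A3** (Minimal mass). $\mathbb P_X(B(x,r))\ge\kappa\mu(x)r^d$ for all $x\in\Omega$ and $0<r\le\delta_0$.

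By Lebesgue's differentiation theorem, no law satisfies A3 when $\kappa$ is too large. In the lower bounds we therefore take $\kappa\le\kappa_0$, where $\kappa_0>0$ depends only on $d$, $\delta_0$ and the norm. The upper bounds hold for every $\kappa$.

### 2.4. A general risk bound

The accuracy of the vote at $x\in\Omega$ is measured by
$$h(x)=\min\Big\{1,\ \frac1{\sqrt{k(x)}}+\Big(\frac{k(x)}{n\mu(x)}\Big)^{1/d}\Big\}.$$

**Proposition 2.1.** *Under A1–A3, for every $t>0$,*
$$\mathcal E(\Phi_{n,k})\lesssim t^{1+\alpha}+\mathbb E\big[h(X)\mathbf 1_{\{h(X)>t\}}\big].$$

The proof is in Section A.4.

## 3. Densities bounded from below

### 3.1. Rate of the nearest neighbor rule

**Theorem 3.1.** *Suppose that A1–A3 hold and that $\mu\ge\mu_->0$ on $\Omega$. For $k=\lfloor n^{2/(2+d)}\rfloor$,*
$$\mathcal E(\Phi_{n,k})\lesssim n^{-\frac{1+\alpha}{2+d}}.$$

### 3.2. The two-sample model

In smooth discriminant analysis, the data are $n$ i.i.d. points with density $f_0$, labeled $0$, and $n$ i.i.d. points with density $f_1$, labeled $1$. The test point comes from each class with probability $1/2$, so that $\mu=(f_0+f_1)/2$ and $\eta=f_1/(f_0+f_1)$. The neighbors are taken in the pooled sample.

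**Theorem 3.2.** *Proposition 2.1 and Theorems 3.1, 4.3 and 4.4(i) hold unchanged in the two-sample model.*

The labels are now dependent given the pooled positions. This causes no difficulty, because we never condition on the positions (see Appendix B).

## 4. General densities

### 4.1. The tail condition

**Assumption A4** (Tail). $\mathbb P_X(\mu<a)\le\psi(a)$ for all $0<a<a_0$, where $\psi$ increases near $0$ and $\psi(0+)=0$.

We denote by $\mathcal F$ the class of laws satisfying A1–A4 with $\psi=\mathrm{Id}$, and set
$$\epsilon=n^{-\frac1{2+\alpha+d}}.$$

### 4.2. Failure of uniform consistency

**Theorem 4.1.** *Let $\kappa\le\kappa_0$. If either A3 or A4 is deleted from the definition of $\mathcal F$, the minimax excess risk is bounded below by a positive constant independent of $n$.*

This is the qualitative content of Theorem 4.1 of [GKM]. We do not pursue the value of the constant.

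### 4.3. The minimax rate

#### 4.3.1. Lower bound

**Theorem 4.2.** *Let $\kappa\le\kappa_0$. Then, even for classifiers that know $\mu$,*
$$\inf_{\Phi_n}\sup_{\mathcal F}\mathcal E(\Phi_n)\gtrsim n^{-\frac{1+\alpha}{2+\alpha+d}}.$$

The extension of this lower bound to other functions $\psi$ is not revisited here.

#### 4.3.2. Upper bound with a constant number of neighbors

**Theorem 4.3.** *Suppose that A1–A4 hold. Let $\nu\in[n^{-1/2},1]$ be such that $a=1/(n\nu^{2+d})<a_0$. For $k=\lfloor\nu^{-2}\rfloor$,*
$$\mathcal E(\Phi_{n,k})\lesssim\nu^{1+\alpha}+\psi(a).$$

Equating the two terms gives Theorem 4.5(ii) of [GKM]. For $\psi=\mathrm{Id}$ this means $\nu=n^{-1/(3+\alpha+d)}$, which is their Theorem 4.3.

#### 4.3.3. Upper bound for the sliced rule

Let $1\le\ell\le n\epsilon^2$. For $x\in\Omega$, let $j(x)$ be the least integer $j\ge0$ such that $\mu(x)\ge2^{-j}\epsilon^\alpha$. The sliced rule uses
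$$k(x)=\big\lfloor k_0\,2^{-2j(x)/(2+d)}\big\rfloor\vee1,\qquad k_0=\lfloor\ell\epsilon^{-2}\rfloor.\tag{4.1}$$
The rule of [GKM] corresponds to $\ell=\log n$, with $n$ large enough that $k_0\le n$. Shifting the numbering of the slices by one affects only constants. Put
$$\beta=\frac{1+\alpha}{d+\alpha}\quad\text{if }d\ge2,\qquad \beta=\frac{3+3\alpha}{3+2\alpha}\quad\text{if }d=1.$$

**Theorem 4.4.** *(i) The rule (4.1) satisfies*
$$\sup_{\mathcal F}\mathcal E(\Phi_{n,k})\lesssim n^{-\frac{1+\alpha}{2+\alpha+d}}\,\ell^{\beta}.$$
*In particular, for $\ell=1$ it matches the lower bound of Theorem 4.2.*

*(ii) If $d\ge2$, $\kappa\le\kappa_0$ and $\ell=\log n$, the reverse inequality also holds for large $n$.*

For $\ell=\log n$, Theorem 4.4 of [GKM] has the exponent $\frac12+\frac1d$ in place of $\beta$. A direct computation gives
$$\beta\le\tfrac12+\tfrac1d\iff(d-2)\alpha\le d^2.$$
Part (i) therefore implies their statement throughout this range, which includes all cases with $d\le2$ or $\alpha\le d$. Outside it, for instance for $d=4$ and $\alpha=9$, part (ii) shows that their exponent is too small and must be replaced by $\beta$. The minimax rate itself is unaffected.

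As in [GKM], the sliced rule uses $\mu$. Remark A.1 shows that the same rate can be attained from the sample alone.

## Appendix A. Proofs

### A.1. Lower bounds

#### A.1.1. A family of laws on a grid

Fix $c\in(0,\frac12]$ such that $C_0c^\alpha\le\frac12$ and $2c\|\cdot\|_\infty\le L\|\cdot\|$. For an integer $q\ge1$, put
$$s=\frac cq,\qquad p=C_0s^\alpha,\qquad I=\bigcup_{i=0}^{q-1}\Big(\frac{2i}q,\frac{2i+1}q\Big),\qquad G=I^d,\qquad H=(3,\tfrac72)^d.$$
The set $G$ has volume $1$ and consists of $q^d$ cubes, which we call cells. Take
$$\mu=p\,\mathbf 1_G+2^d(1-p)\,\mathbf 1_H,$$
so that each cell has mass $w=pq^{-d}$. Given a sign $\sigma_Q=\pm1$ for each cell $Q$, let $\eta_\sigma=\frac12+\sigma_Qs$ on $Q$ and $\eta_\sigma=\frac12$ on $H$. Denote the resulting law by $P_\sigma$ and its excess risk by $\mathcal E_\sigma$.

**Smoothness.** Points in different cubes are at sup-distance at least $1/q$, and their values of $\eta_\sigma$ differ by at most $2c/q$. This gives A1.

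**Margin.** We have $\mathbb P_X(0<g\le t)=p\,\mathbf 1_{\{s\le t\}}\le C_0t^\alpha$.

**Minimal mass.** For $y\in I$ and $0<r\le1$, the set $I\cap[y-r,y+r]$ has length at least $r/3$. If $qr<1$, the component containing $y$ suffices. Otherwise choose $m\in\{1,\dots,q\}$ with $2m-1\le qr<2m+1$. A block of $m$ consecutive components containing $y$ lies in $[y-r,y+r]$ and has length $m/q\ge r/3$.

The same bound holds for $(3,\frac72)$ in place of $I$. Taking products,
$$\mathbb P_X(x+[-r,r]^d)\ge\mu(x)(r/3)^d\qquad(x\in\Omega,\ 0<r\le1).$$
Choose $0<\gamma\le1/\delta_0$ with $[-\gamma,\gamma]^d\subset B(0,1)$. Then A3 holds with $\kappa_0=(\gamma/3)^d$.

**Tail.** Since $\mu\ge1$ on $H$, we have $\mathbb P_X(\mu<a)=p\,\mathbf 1_{\{p<a\}}\le a$ for $a\le1$. The bound $\mathbb P_X(\mu<a)\le a$ is trivial for $a>1$.

**Testing bound.** We claim that for every classifier,
$$nws^2\le\tfrac18\quad\Longrightarrow\quad\max_\sigma\mathcal E_\sigma(\Phi_n)\ge\frac{sp}8.\tag{A.1}$$
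Let $\sigma$ and $\sigma'$ differ only at the cell $Q$. Then
$$\int\sqrt{dP_\sigma\,dP_{\sigma'}}=1-w+w\sqrt{1-4s^2}\ge1-4ws^2.$$
The laws $\Pi,\Pi'$ of the whole sample thus satisfy $\int\sqrt{d\Pi\,d\Pi'}\ge1-4nws^2\ge\frac12$. By Cauchy–Schwarz,
$$\tfrac14\le\int\min(d\Pi,d\Pi')\int\max(d\Pi,d\Pi')\le2\int\min(d\Pi,d\Pi').$$
At any $x\in Q$ the two Bayes labels are opposite. The two probabilities of disagreeing with the Bayes label at $x$ therefore sum to at least $\int\min(d\Pi,d\Pi')\ge\frac18$. Averaged over $\sigma$, the probability of disagreement is at least $\frac1{16}$ at every point of $G$, and (2.1) gives (A.1).

#### A.1.2. Proof of Theorem 4.2

Take $q=\lceil1/\epsilon\rceil$. Then $nws^2=C_0c^{2+\alpha}\,nq^{-(2+\alpha+d)}\le\frac18$ and $sp\asymp\epsilon^{1+\alpha}$. Apply (A.1). $\square$

#### A.1.3. Proof of Theorem 4.1

Repeat the construction with $s=c$ and $p=C_0c^\alpha$, and then dilate space by the factor $q$. The cubes are now at sup-distance at least $1$, so A1 holds. Assumption A2 holds as before, and A3 is preserved by a dilation of ratio at least $1$. For $q$ large enough, (A.1) applies and gives the constant lower bound $C_0c^{1+\alpha}/8$.

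To obtain A4 in place of A3, shrink each cube about its center, keeping its mass, until its density is at least $1$. This preserves A1, A2 and (A.1). $\square$

### A.2. Proofs of Theorems 3.1 and 4.3

In Theorem 3.1, we have $h\le Mn^{-1/(2+d)}$ on $\Omega$ for some constant $M$. Apply Proposition 2.1 with $t=Mn^{-1/(2+d)}$.

In Theorem 4.3, we have $h\le3\nu$ on $\{\mu\ge a\}$ and $h\le1$ elsewhere. Apply Proposition 2.1 with $t=3\nu$. $\square$

### A.3. Proof of Theorem 4.4(i)

Fix $x\in\Omega$ and let $u=\epsilon^\alpha/\mu(x)$, so that $n\mu(x)=\epsilon^{-(2+d)}/u$.

- If $u\le1$, then $k(x)\asymp\ell\epsilon^{-2}$, and hence $h(x)\lesssim\epsilon+\epsilon\,\ell^{1/d}u^{1/d}$.
- If $u>1$, then $2^{j(x)}\asymp u$. Put $b=\epsilon u^{1/(2+d)}$, so that $n\mu(x)=b^{-(2+d)}$. Either $b\ge1\ge h(x)$, or $k(x)\asymp\ell b^{-2}$. In both cases $h(x)\lesssim\ell^{1/d}b=\epsilon\,\ell^{1/d}u^{1/(2+d)}$.

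Let $\theta=\min(\frac1d,\frac23)$, which lies between $\frac1{2+d}$ and $\frac1d$, and let $t=\epsilon\,\ell^{1/(d(1+\alpha\theta))}\ge\epsilon$. The two cases combine into
$$h(x)\lesssim\epsilon+\epsilon\,\ell^{1/d}u^\theta=\epsilon+t\Big(\frac{t^\alpha}{\mu(x)}\Big)^\theta.$$
Lemma A.1 below gives $\mathcal E(\Phi_{n,k})\lesssim t^{1+\alpha}=\epsilon^{1+\alpha}\ell^\beta$. $\square$

### A.4. Technical results

*Proof of Proposition 2.1.* Fix $x\in\Omega$ and write $k=k(x)$. Since $X$ has a density, there is a smallest ball $B_x$ centered at $x$ with mass exactly $k/n$. Its radius may be infinite if $k=n$. Let $\bar\eta(x)=\mathbb E[Y\mid X\in B_x]$.

**Concentration.** The counts $N_1$ and $N_0$ in $B_x$ are binomial, with means $k\bar\eta(x)$ and $k-k\bar\eta(x)$. Both endpoints in Lemma 2.1 thus have mean $k\bar\eta(x)$, and
$$k\,|\hat\eta(x)-\bar\eta(x)|\le\max_{y\in\{0,1\}}|N_y-\mathbb EN_y|.$$
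A binomial variable $N$ with mean at most $k$ satisfies
$$\mathbb Ee^{\lambda(N-\mathbb EN)}\le e^{k(e^\lambda-1-\lambda)}\le e^{k\lambda^2}\qquad(|\lambda|\le1).$$
For $0<v\le1$, Markov's inequality with $\lambda=\pm v/2$ gives
$$\mathbb P\big(|\hat\eta(x)-\bar\eta(x)|\ge v\big)\le4e^{-kv^2/4}.\tag{A.2}$$
For $v>1$ the event is empty, so (A.2) holds for all $v>0$.

**Bias.** Let $r=(k/(\kappa n\mu(x)))^{1/d}$. If $r\le\delta_0$, then $B_x\subset B(x,r)$ by A3, and $|\bar\eta(x)-\eta(x)|\le Lr$ by A1. If $r>\delta_0$, then $|\bar\eta(x)-\eta(x)|\le1\le r/\delta_0$. With $K=\max(1,L\kappa^{-1/d},\delta_0^{-1}\kappa^{-1/d})$, we obtain for all $z>0$
$$\mathbb P\big(|\hat\eta(x)-\eta(x)|\ge(K+z)h(x)\big)\le4e^{-z^2/4}.\tag{A.3}$$
Indeed, the event is empty if $h(x)=1$, and otherwise (A.2) applies with $v=z/\sqrt k$.

**Integration.** We use the margin condition at a random level; a similar device appears in [GKW, proof of Theorem 1]. Let $Z\ge K$ be independent of $X$, with
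$$\mathbb P(Z\ge K+z)=\min(1,4e^{-z^2/4})\qquad(z\ge0).$$
All moments of $Z$ are finite. The event $\Phi_{n,k}(x)\ne\Phi^*(x)$ forces $|\hat\eta(x)-\eta(x)|\ge g(x)$, so by (A.3) its probability is at most $\mathbb P(Zh(x)\ge g(x))$. Write $g,h$ for $g(X),h(X)$. By (2.1) and A2,
$$
\begin{aligned}
\tfrac12\,\mathcal E(\Phi_{n,k})\le\mathbb E\big[g\,\mathbf 1_{\{g\le Zh\}}\big]
&\le\mathbb E\big[Zt\,\mathbf 1_{\{0<g\le Zt\}}\big]+\mathbb E\big[Zh\,\mathbf 1_{\{h>t\}}\big]\\
&\le C_0\,\mathbb E[Z^{1+\alpha}]\,t^{1+\alpha}+\mathbb E[Z]\;\mathbb E\big[h\,\mathbf 1_{\{h>t\}}\big].\qquad\square
\end{aligned}
$$

**Lemma A.1.** *Fix $M\ge1$ and $0<\theta<1$. Suppose that the law belongs to $\mathcal F$ and that, for some $t>0$,*
$$h\le Mt\max(1,t^\alpha/\mu)^\theta\quad\text{on }\Omega.$$
*Then $\mathcal E(\Phi_{n,k})\lesssim t^{1+\alpha}$, with a constant that also depends on $M$ and $\theta$.*

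*Proof.* With $D=\max(1,1/a_0)$, Assumption A4 gives $\mathbb P_X(\mu<a)\le Da$ for all $a>0$. Take $a=t^\alpha$. Since $\{h>Mt\}\subset\{\mu<a\}$,
$$
\frac{\mathbb E[h\,\mathbf 1_{\{h>Mt\}}]}{Mt}\le\mathbb E\big[(a/\mu)^\theta\mathbf 1_{\{\mu<a\}}\big]
=\int_0^\infty\mathbb P_X\big(\mu<a\min(1,v^{-1/\theta})\big)\,dv\le\frac{Da}{1-\theta}.
$$
Apply Proposition 2.1 at level $Mt$. $\square$

**Remark A.1** (Rules that do not use $\mu$). The constant choice $k=\lfloor\epsilon^{-2}\rfloor$ gives $h\lesssim\epsilon\max(1,\epsilon^\alpha/\mu)^{1/d}$. By Lemma A.1, the ordinary rule is therefore already minimax when $d\ge2$. The same phenomenon under second-order smoothness can be read from [ZL, Theorems 1 and 2].

In any dimension, one may instead take the majority vote in $B=B(x,\epsilon)$. Let $m=n\mathbb P_X(B)$. This vote is the plug-in rule for $(N_1+m-N_0)/(2m)$ clipped to $[0,1]$. That estimate satisfies (A.2), with $m$ in place of $k$ and $\bar\eta(x)=\mathbb E[Y\mid X\in B]$, and $|\bar\eta(x)-\eta(x)|\le L\epsilon$. The two proofs above thus apply with $h=\min(1,m^{-1/2}+\epsilon)$. Once $\epsilon\le\delta_0$, Assumption A3 gives $h\lesssim\epsilon\max(1,\epsilon^\alpha/\mu)^{1/2}$, so the excess risk is again $\lesssim\epsilon^{1+\alpha}$.

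### A.5. Proof of Theorem 4.4(ii)

Use the family of Section A.1.1, with $q$ the least integer for which $w\le k_0/(4n)$. Since $w=C_0c^\alpha q^{-(d+\alpha)}$ and $k_0/n\asymp\ell\epsilon^{d+\alpha}\to0$,
$$w\asymp k_0/n,\qquad s\asymp1/q\asymp\epsilon\,\ell^{1/(d+\alpha)}.$$
For large $n$ we have $p\ge\epsilon^\alpha$, so the rule uses $k_0$ neighbors throughout $\Omega$.

Fix $x$ in a cell $Q$. The ball $B_x$ does not depend on $\sigma$. By A3, for large $n$ its radius is at most $(k_0/(\kappa np))^{1/d}\lesssim1/q$. It therefore misses $H$ and meets at most $M$ cells, where $M$ is independent of $n$ and $x$.

For a fraction at least $2^{-M}$ of the sign vectors, $Q$ has sign $+1$ and every other cell meeting $B_x$ has sign $-1$. Since $Q$ carries at most a quarter of the mass of $B_x$, these signs give $\bar\eta(x)\le\frac12-\frac s2$, whereas $\Phi^*(x)=1$. By (A.2), the rule then disagrees with $\Phi^*$ at $x$ with probability at least $1-4e^{-k_0s^2/16}$. This exceeds $\frac12$ for large $n$, because $k_0s^2\gtrsim\log n$.

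Averaging (2.1) over $\sigma$ gives
$$\max_\sigma\mathcal E_\sigma(\Phi_{n,k})\ge2^{-M}sp\asymp\epsilon^{1+\alpha}\,\ell^{\frac{1+\alpha}{d+\alpha}}.\qquad\square$$

## Appendix B. The two-sample model

*Proof of Theorem 3.2.* In the proof of Proposition 2.1, take $B_x$ of mass $k/(2n)$. The count $N_1$ is binomial with mean
$$n\int_{B_x}f_1=2n\int_{B_x}\eta\mu=k\bar\eta(x).$$
Likewise $N_0$ is binomial with mean $k-k\bar\eta(x)$. These are the only facts about the sample used to prove (A.2). The bias bound still holds because the ball has become smaller. Proposition 2.1 follows, and with it the upper bounds deduced from it. $\square$
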